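\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Master}{\mathsf{Master}}
\newcommand{\Replace}{\mathsf{Replace}}
\newcommand{\Cycle}{\mathsf{Cycle}}
\newcommand{\NCycle}{\mathsf{NCycle}}
\newcommand{\imp}{\Rightarrow}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title{Invariant Markov laws of interacting particle systems:\\
a short proof of the algebraic criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a particle system on $\Z$ with finitely many colours, in which blocks of $L$
consecutive sites jump at rates given by a matrix $\T$, and take a stationary Markov
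law with memory $m$ and positive kernel. Fredes and Marckert proved that the invariance
of this law is equivalent to each of eight algebraic conditions. We give a short proof
of their theorem, valid at once for all $m$ and $L$. It rests on one change of variables
and uses no induction on the length of words. We also recover, and extend, their
reduction to two smaller circles. The same argument shows that any stationary Markov
law, even one whose kernel has zero entries, is invariant as soon as the balance
equations of the words of length $2m+L$ hold.
\end{abstract}

\section{Introduction}

\subsection*{Some notation}

The set of colours is $E=\{0,\dots,\kappa-1\}$, with $2\le\kappa<\infty$. For a word or a
configuration $x$, we put $x[i,j]=x_i\cdots x_j$; this word is empty if $j<i$.
Juxtaposition denotes concatenation, and $0^k$ is the word made of $k$ zeros. For a
non-empty word $a$,
\[
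a^- \text{ is $a$ without its last letter},\qquad a^+ \text{ is $a$ without its first letter}.
\]
A function on $E^\Z$ is \emph{local} if it depends on finitely many coordinates.

\subsection{Models and presentation of results}

Fix a range $L\ge1$ and a \emph{jump rate matrix} $\T=(\T_{b,u})_{b,u\in E^L}$, with
non-negative entries and zero diagonal. Write $\eta^{i,u}$ for the configuration $\eta$
in which the block $\eta[i+1,i+L]$ has been overwritten by $u$. The particle system has
generator
\[
G=\sum_i G_i,\qquad
G_if(\eta)=\sum_{u\in E^L}\T_{\eta[i+1,i+L],\,u}\,\bigl(f(\eta^{i,u})-f(\eta)\bigr).
\]
The index $i$ runs over the line $\Z$, or over a circle $\Z/n\Z$ with $n\ge L$.

A \emph{kernel with memory} $m\ge0$ is a map $M:E^{m+1}\to[0,1]$ such that
$\sum_{c\in E}M(pc)=1$ for all $p\in E^m$. Let $X=(X_k)_{k\in\Z}$ be a stationary Markov
chain with this kernel, $\mu$ its law, and $\rho$ the law of $X[1,m]$. We also write
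$\mu(x)$ for the probability that $X[1,n]$ equals the word $x\in E^n$, so that
\[
\mu(x)=\rho(x[1,m])\prod_{i=1}^{n-m}M(x[i,i+m])\qquad(n\ge m).
\]
Product measures are the case $m=0$. Except in Sections \ref{sec:ext}, \ref{sec:app} and
\ref{sec:pfzero}, we assume that $M$ is positive; it then determines $\rho$ and $\mu$.

On $\Z/n\Z$, the \emph{Gibbs measure} with kernel $M$ is proportional to
$\gamma_n(x)=\prod_{i\in\Z/n\Z}M(x[i,i+m])$. It is invariant if and only if the balance
$\Cycle_n(x)=\sum_y\gamma_n(y)\,G\mathbf 1_x(y)$ vanishes for every $x$.

The proof of the main theorem takes three textbook facts for granted.
\begin{itemize}
\item[(F1)] The law $\mu$ is invariant on the line if and only if $\E[Gf(X)]=0$ for every
local $f$ \cite[Chap.~I]{Lig}.
\item[(F2)] \emph{Markov property.} Given the letters of $X$ on an interval of at least $m$
sites, the letters on its left are independent of the letters on its right.
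\item[(F3)] \emph{Mixing.} If $M>0$ and $f,g$ are local, then
$\E[f(X)g(X_{\cdot+k})]\to\E[f(X)]\,\E[g(X)]$ as $k\to\pm\infty$. This is convergence to
equilibrium \cite[Theorem 1.8.3]{Nor} for the finite chain of the blocks $X[k+1,k+m]$,
whose $m$-step transition probabilities are positive.
\end{itemize}

\subsubsection*{The results}

By (F1), invariance is an infinite system of equations. The main theorem of Fredes and
Marckert \cite{FM}, which is Theorem \ref{th:main} below, gives eight equivalent forms of
this system, in terms of a function $Z$ of $2m+L$ letters. The last of them says that $Z$
is a gradient: $Z(a)=W(a^+)-W(a^-)$ for some potential $W$. Our proof compares the other
conditions with this one.
\begin{itemize}
\item If $\mu$ is invariant, the balance equations of the two words $a$ and $a^+$, once
normalized and subtracted, are the gradient identity.
\item If $Z$ is a gradient, $\E[Gf(X)]$ telescopes to two remote boundary terms, which have
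the same limit.
\item Padding words with zeros produces a potential from each of the remaining conditions.
\end{itemize}
Theorem \ref{th:two} contains the companion result of \cite{FM} on pairs of smaller
circles. Theorem \ref{th:zero} removes the positivity of $M$ from the gradient criterion.

\subsection{Some pointers to related papers}

The function $Z$ and the statement of Theorem \ref{th:main} are due to Fredes and Marckert,
and theirs is the only earlier proof of the whole statement that we know. They first treat
$(m,L)=(1,2)$, with four lemmas. To reach invariance, they delete letters from the balance
of a long word until two are left. They then show that the remaining function vanishes, by
two eigenvector arguments and the computation of a constant. Their passage between the
algebraic conditions uses two inductions on the length of words and a trace computation on
the circle of length~4. General $m$ and $L$ take four more lemmas, and the result on smaller
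circles comes from three linear identities with up to eleven terms. None of these steps is
needed here, and no result of \cite{FM} is used.

Several of our ingredients are well known. Checking stationarity by a telescoping sum is
classical; see Katz, Lebowitz and Spohn \cite{KLS}, or Derrida, Evans, Hakim and Pasquier
\cite{DEHP}. On a finite circle, the necessity of a gradient form appears in De Carlo and
Gabrielli \cite{DG} for lattice gases, and in Garre Rubio, Moln\'ar, Schuch and Verstraete
\cite{GMSV} for injective matrix product states. These results are close to the equivalence
of $(vi)$, $(vii)$ and $(ix)$ below. Building a potential by padding with zeros is a standard
device for conservation laws of cellular automata; see Hattori and Takesue \cite{HT}, and
Boccara and Fuk\'s \cite{BF}. It also serves in \cite{FM} for the implication
$(viii)\imp(ix)$. A reduction to two short circles for binary cellular automata can be found
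in Fuk\'s \cite{Fuk}. Finally, our potential \eqref{eq:W} is a sum of conditional
expectations, in the spirit of Gordin's martingale method \cite{Gor}. What we add is the
direct passage between invariance on the line and the gradient condition, and the
organization of the whole proof around it.

\subsection{Main results}

Put $s=2m+L$. Every word of length $s$ can be written $pbq$, with $p,q\in E^m$ and
$b\in E^L$. Define
\begin{equation}\label{eq:Z}
Z(pbq)=\sum_{u\in E^L}\Bigl(\T_{u,b}\,\frac{\mu(puq)}{\mu(pbq)}-\T_{b,u}\Bigr).
\end{equation}
The factor $\rho(p)$ cancels, so each quotient is a ratio of two products of $m+L$ entries
of $M$. We sum $Z$ along a word of length $n\ge s-1$, or around a circle of length
$n\ge m+L$:
\[
S(x)=\sum_{j=0}^{n-s}Z(x[j+1,j+s]),\qquad
\NCycle_n(x)=\sum_{j\in\Z/n\Z}Z(x[j+1,j+s]).
\]
In the second sum the indices are read modulo $n$. Lemma \ref{lem} shows that
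$\NCycle_n=\Cycle_n/\gamma_n$, so $\NCycle_n\equiv0$ means that the Gibbs measure is
invariant on $\Z/n\Z$. Two more maps record the effect of deleting or changing the central
letter of a word of length $2s-1$. For $v,w\in E^{s-1}$ and $c,c'\in E$, set
\[
\Master(vcw)=S(vcw)-S(vw),\qquad \Replace(vcw;c')=S(vcw)-S(vc'w).
\]

\begin{theo}[Fredes and Marckert]\label{th:main}
Let $m\ge0$, $L\ge1$ and $M>0$. The following nine conditions are equivalent.
\begin{itemize}\itemsep0pt
\item[$(i)$] The law $\mu$ is invariant on the line.
\item[$(ii)$] $\Replace(a0^{s-1};0)=0$ for all $a\in E^s$.
\item[$(iii)$] $\Replace\equiv0$.
\item[$(iv)$] $\Master(a0^{s-1})=0$ for all $a\in E^s$.
\item[$(v)$] $\Master\equiv0$.
\item[$(vi)$] $\NCycle_n\equiv0$ for all $n\ge m+L$.
\item[$(vii)$] $\NCycle_{2s-1}\equiv0$.
\item[$(viii)$] $\NCycle_{2s-1}(a0^{s-1})=0$ for all $a\in E^s$.
\item[$(ix)$] For some $W:E^{s-1}\to\R$, we have $Z(a)=W(a^+)-W(a^-)$ for all $a\in E^s$.
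\end{itemize}
\end{theo}

In the numbering of the arXiv version of \cite{FM}, the case $(m,L)=(1,2)$, where $s=4$ and
$2s-1=7$, is Theorem 1.9. The case $(m,L)=(0,2)$ is Theorem 1.19 on product measures, and
the general case is Theorem 2.1.

\begin{theo}\label{th:two}
Let $M>0$ and $s\ge2$, and let $n\ge m+L$ be an integer that does not divide $2s-2$. The
conditions of Theorem \ref{th:main} hold if and only if $\NCycle_{2s-2}\equiv0$ and
$\NCycle_n\equiv0$.
\end{theo}

For $(m,L)=(1,2)$, the circle of length 7 may thus be replaced by the circles of lengths 6
and 5, or by those of lengths 6 and 4. These two cases are Theorem 1.15 of \cite{FM}.

\section{Extension to kernels with zero entries}\label{sec:ext}

When $M$ has zero entries, deleting a letter can take a word out of the support of $\mu$,
and the method of \cite{FM} stops (see Section 2.4 there). Our proof of
$(i)\Leftrightarrow(ix)$ never deletes an inner letter, and it survives.

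Call a word $a$ \emph{admissible} if $\mu(a)>0$. Define $Z$ by \eqref{eq:Z} on admissible
words, and put $Z=0$ on the others. We need the local preservation condition of \cite{FM},
which says that jumps do not leave the support:
\begin{equation}\label{eq:LPC}
\mu(puq)\,\T_{u,b}>0\ \imp\ \mu(pbq)>0\qquad(p,q\in E^m,\ b,u\in E^L).
\end{equation}

\begin{theo}\label{th:zero}
Let $\mu$ be any stationary Markov law with memory $m$ on $E^\Z$. Its kernel need not be
positive, irreducible or aperiodic. The following conditions are equivalent.
\begin{itemize}\itemsep0pt
\item[$(a)$] The law $\mu$ is invariant on the line.
\item[$(b)$] $\E[Gf(X)]=0$ for the $\kappa^s$ functions $f(\eta)=\mathbf 1_{\eta[1,s]=a}$,
$a\in E^s$.
\item[$(c)$] Condition \eqref{eq:LPC} holds, and for some $W:E^{s-1}\to\R$ we have
$Z(a)=W(a^+)-W(a^-)$ for all admissible $a\in E^s$.
\end{itemize}
\end{theo}

\section{Applications}\label{sec:app}

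We illustrate the gradient criterion on two models with $E=\{0,1\}$ whose invariant laws
are known.

\paragraph{TASEP.} The only positive rate is $\T_{10,01}=1$. For a Bernoulli product
measure with density in $(0,1)$, we have $m=0$, $s=2$ and $Z(a_1a_2)=a_2-a_1$. Thus $(ix)$
holds with $W(v)=v$.

\paragraph{Facilitated TASEP \cite{GKR}.} The only positive rate is $\T_{110,101}=1$. Take
$m=1$, $M(00)=0$ and $0<M(11)<1$. Then $s=5$, and the admissible words are those avoiding
$00$. Since $\mu(p1100)=0$ and $\mu(p1101)=\mu(p1011)$, condition \eqref{eq:LPC} holds, and
on admissible words
\[
Z(a)=(1-a_3)a_4a_5-a_2a_3(1-a_4).
\]
This is $W(a^+)-W(a^-)$ for $W(v)=v_2v_3+v_3v_4-v_2v_3v_4$. By Theorem \ref{th:zero}, all
these Markov laws are invariant.

\section{Proofs}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:pfmain}

Write $Z_j=Z(X[j+1,j+s])$.

\begin{lem}\label{lem}
On the line, $\E[G_{j+m}f(X)]=\E[f(X)Z_j]$ for every local $f$ and every $j\in\Z$. On a
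circle of length $n\ge m+L$, we have $\Cycle_n=\gamma_n\,\NCycle_n$.
\end{lem}

\begin{proof}
On the line, let $x$ range over the words indexed by a finite interval containing
$j+1,\dots,j+s$ and the sites on which $f$ depends, and put $\pi=\mu$. On the circle, let
$x$ range over all configurations, and put $\pi=\gamma_n$. Write $x[j+1,j+s]=pbq$, and let
$x^u$ be $x$ with the block $b$ overwritten by $u$.

The factors of $\pi(x^u)$ that involve $u$ are the $m+L$ entries of $M$ occurring in
$\mu(puq)$. (On the circle, $n\ge m+L$ ensures that these factors have distinct positions,
and that $p$ and $q$ do not overlap the block.) Hence $\pi(x^u)=K\mu(puq)$, with $K$
independent of $u$. The involution $(x,u)\mapsto(x^u,b)$ and the definition \eqref{eq:Z}
now give
\[
\sum_x\pi(x)\,G_{j+m}f(x)
=\sum_x f(x)\sum_u\bigl(\pi(x^u)\T_{u,b}-\pi(x)\T_{b,u}\bigr)
=\sum_x f(x)\,\pi(x)\,Z(pbq).
\]
On the line, this is the claim. On the circle, take for $f$ the indicator of a
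configuration and sum over $j$.
\end{proof}

Taking $f=1$ gives $\E[Z_0]=0$. Summing over $j$ gives, for every local $f$,
\begin{equation}\label{eq:dual}
\E[Gf(X)]=\sum_{j\in\Z}\E[f(X)Z_j].
\end{equation}
Only finitely many terms are non-zero, because $G_if=0$ for all but finitely many $i$.

\medskip\noindent$\bullet$ \textbf{Proof of $(i)\imp(ix)$.}
For $v\in E^{s-1}$, define the finite sum
\begin{equation}\label{eq:W}
W(v)=\sum_{j<0}\E\bigl[Z_j\bigm|X[1,s-1]=v\bigr].
\end{equation}
Fix $a\in E^s$, and consider the events $A=\{X[1,s]=a\}$ and $A^+=\{X[2,s]=a^+\}$. Since
$s-1\ge m$, (F2) shows that in $\E[Z_j\mid A]$ we may forget the condition on $X_s$ if
$j<0$, and the condition on $X_1$ if $j>0$. By stationarity,
$\sum_{j\le0}\E[Z_j\mid A^+]=W(a^+)$. So (F1) and \eqref{eq:dual}, applied to the indicators
of $A$ and $A^+$, give
\begin{align*}
0&=\sum_{j}\E[Z_j\mid A]=W(a^-)+Z(a)+\sum_{j>0}\E[Z_j\mid A^+],\\
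0&=\sum_{j}\E[Z_j\mid A^+]=W(a^+)+\sum_{j>0}\E[Z_j\mid A^+].
\end{align*}
The difference of these two lines is $(ix)$.

\medskip\noindent$\bullet$ \textbf{Proof of $(ix)\imp(i)$.}
Put $W_j=W(X[j+1,j+s-1])$, so that $Z_j=W_{j+1}-W_j$. Let $f$ be local. By
\eqref{eq:dual}, for all large $N$,
\begin{equation}\label{eq:tel}
\E[Gf(X)]=\sum_{j=-N}^{N-1}\E[f(X)Z_j]=\E[f(X)W_N]-\E[f(X)W_{-N}].
\end{equation}
By (F3), both terms on the right tend to $\E[f(X)]\,\E[W_0]$. Hence $\E[Gf(X)]=0$, and (F1)
gives $(i)$.

\medskip\noindent$\bullet$ \textbf{Proof that $(ix)$ implies $(ii)$--$(viii)$.}
All the sums telescope. Around a circle we get $0$. Along words we get
$S(vcw)=S(vw)=W(w)-W(v)$, for all $v,w\in E^{s-1}$ and $c\in E$.

\medskip\noindent$\bullet$ \textbf{Proof that each of $(ii)$--$(viii)$ implies $(ix)$.}
The implications $(iii)\imp(ii)$, $(v)\imp(iv)$ and $(vi)\imp(vii)\imp(viii)$ are
specializations. It remains to prove $(viii)\imp(ii)\imp(iv)\imp(ix)$.

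Put $R(a)=\Master(a0^{s-1})$ for $a\in E^s$, and $V(v)=S(v0^{s-1})$ for $v\in E^{s-1}$.
Splitting off the first term of $S(a0^{s-1})$, and the last term of $S(a^-0^s)$, we obtain
\begin{equation}\label{eq:R}
R(a)=Z(a)+V(a^+)-V(a^-),\qquad \Replace(a0^{s-1};0)=R(a)-Z(0^s).
\end{equation}

$(viii)\imp(ii)$. On the circle with sites $1,\dots,2s-1$, the arcs of length $s$ that
contain the site $s$ are exactly those that do not wrap around. Therefore
\[
\Replace(a0^{s-1};0)=\NCycle_{2s-1}(a0^{s-1})-\NCycle_{2s-1}(a^-0^{s})=0.
\]

$(ii)\imp(iv)$. By the second identity in \eqref{eq:R}, $R$ is constant. By the first one
and stationarity, this constant is $\E[R(X[1,s])]=\E[Z_0]=0$.

$(iv)\imp(ix)$. When $R\equiv0$, the first identity in \eqref{eq:R} is $(ix)$ with $W=-V$.
\qed

\subsection{Proof of Theorem \ref{th:two}}

Necessity follows from $(vi)$, since $2s-2\ge s\ge m+L$. Conversely, assume that
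$\NCycle_{2s-2}\equiv0$ and $\NCycle_n\equiv0$. The zero configuration gives $Z(0^s)=0$.

Let $a\in E^s$. In the circular word $a0^{s-2}$, the arcs of length $s$ containing the site
$s$ carry the $s$ successive subwords of length $s$ of $a0^{s-2}a_1$. Therefore
\[
\Replace(a0^{s-2}a_1;0)=\NCycle_{2s-2}(a0^{s-2})-\NCycle_{2s-2}(a^-0^{s-1})=0.
\]
Subtract this from $\Replace(a0^{s-1};0)$, which equals $R(a)$ by \eqref{eq:R}. Only the
terms that involve the last letter remain, so
\[
R(a)=g(a_1,a_s),\qquad\text{where } g(c,d)=Z(d0^{s-1})+Z(0^{s-1}c)-Z(d0^{s-2}c).
\]
Note that $g(c,d)=0$ if $c=0$ or $d=0$. By \eqref{eq:R}, $R$ and $Z$ have the same sum
around any circle. Hence
\[
\sum_{i\in\Z/n\Z}g(x_i,x_{i+s-1})=\NCycle_n(x)=0\qquad\text{for all }x\in E^{\Z/n\Z}.
\]
As $n$ does not divide $2s-2$, the sites $0$, $s-1$ and $2s-2$ are distinct modulo $n$.
Take $x_0=c$, $x_{s-1}=d$, and zeros elsewhere. The sum reduces to $g(c,d)$. Thus
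$g\equiv0$, so $R\equiv0$, which is $(iv)$. \qed

\subsection{Proof of Theorem \ref{th:zero}}\label{sec:pfzero}

Under \eqref{eq:LPC}, the proof of Lemma \ref{lem} on the line is unchanged. Indeed,
$\mu(x^u)=K\mu(puq)$ still holds by the Markov property. The identity
\[
\sum_u\bigl(\mu(puq)\T_{u,b}-\mu(pbq)\T_{b,u}\bigr)=\mu(pbq)\,Z(pbq)
\]
also holds for every word $pbq$, since both sides vanish if it is not admissible. So
\eqref{eq:LPC} implies \eqref{eq:dual}.

\medskip\noindent$\bullet$ \textbf{Proof of $(a)\imp(b)$.} This follows from (F1).

\medskip\noindent$\bullet$ \textbf{Proof of $(b)\imp(c)$.}
Suppose that $\mu(pbq)=0$, and let $f(\eta)=\mathbf 1_{\eta[1,s]=pbq}$. Then $f(X)=0$ almost
surely, so every $G_if(X)$ is non-negative, and
\[
0=\E[Gf(X)]\ge\E[G_mf(X)]=\sum_u\mu(puq)\,\T_{u,b}.
\]
This proves \eqref{eq:LPC}. Now define $W(v)$ by \eqref{eq:W} for admissible $v$, and
arbitrarily otherwise. The proof of $(i)\imp(ix)$ uses invariance only for the indicators of
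$A$ and $A^+$, which are sums of functions listed in $(b)$. If $a$ is admissible, all the
events on which that proof conditions have positive probability. It therefore gives
$Z(a)=W(a^+)-W(a^-)$.

\medskip\noindent$\bullet$ \textbf{Proof of $(c)\imp(a)$.}
We have $Z_j=W_{j+1}-W_j$ almost surely, so \eqref{eq:tel} holds for all large $N$. In place
of (F3) we use von Neumann's mean ergodic theorem \cite[Section 1.1]{Kre}: for a unitary
operator $U$, the averages $\frac1k\sum_{N=1}^kU^N$ converge strongly to the orthogonal
projection onto the vectors fixed by $U$. The shift on $L^2(\mu)$ and its inverse have the
same fixed vectors, so
\[
\frac1k\sum_{N=1}^k(W_N-W_{-N})\longrightarrow0\quad\text{in }L^2.
\]
Averaging \eqref{eq:tel} over $N$ gives $\E[Gf(X)]=0$ for every local $f$, and (F1) gives
$(a)$. \qed

\end{document}
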